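# A one-step contraction proof of the covariance limit for dropout in the linear model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clara, Langer and Schmidt-Hieber proved a limit formula for the second moment of gradient descent with dropout, centred at the ℓ₂-penalized estimator. Their error bound is $Ck\gamma^{k-1}$ after $k$ steps. We prove their theorem from a single quadratic-form estimate that uses only the first two moments of the dropout mask. The second-moment error and one cross moment, taken as a pair, contract at every step. This gives the stronger bound $C\gamma^k$, whose dependence on $k$ is optimal. We also give short derivations of their closed formula for the moment operator and of their lower bound on the excess variance.

## 1. The theorem

### 1.1 Setting

Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\preceq$ for the positive semidefinite order. For a square matrix $A$ and $p\in(0,1)$, let $\operatorname{Diag}(A)$ be its diagonal part, and put
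$$\bar A=A-\operatorname{Diag}(A),\qquad A_p=pA+(1-p)\operatorname{Diag}(A).$$

Let $Y=X\beta_\star+\varepsilon$, where $X\in\mathbb R^{n\times d}$ is fixed and has no zero column, $\mathbb E\varepsilon=0$ and $\operatorname{Cov}(\varepsilon)=I$. Set
$$K=X^\top X,\qquad L=\|K\|,\qquad \lambda=\lambda_{\min}(K_p),\qquad b=K_p^{-1}X^\top Y .$$
Here $\lambda\ge(1-p)\min_iK_{ii}>0$. The vector $b$ is the ℓ₂-penalized estimator that minimizes the averaged dropout loss [7].

Let $D,D_1,D_2,\dots$ be independent diagonal matrices with independent Bernoulli($p$) diagonal entries. Gradient descent with dropout and step size $\alpha>0$ is
$$\beta_k=\beta_{k-1}+\alpha D_kX^\top(Y-XD_k\beta_{k-1}).$$
The initial vector $\beta_0$ is square integrable, and the masks are independent of $(\beta_0,Y)$.

Define
$$H=\alpha DKD,\qquad G=I-H,\qquad N=\alpha D(K_p-DKD),$$
and define $G_k,N_k$ in the same way from $D_k$. Since $X^\top Y=K_pb$ and $D^2=D$, the error $Z_k=\beta_k-b$ satisfies
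$$Z_k=G_kZ_{k-1}+N_kb. \tag{1}$$
As in [1, §4.1], put
$$S_{\rm lin}(A)=\mathbb E[GAG],\qquad S_0=\mathbb E[Nbb^\top N^\top],$$
where $S_{\rm lin}$ acts on symmetric matrices. Finally, let
$$M=I-\alpha pK_p,\qquad \gamma=\|M\|,$$
$$A_k=\mathbb E[Z_kZ_k^\top],\qquad B_k=\mathbb E[Z_kb^\top],\qquad m_k=\mathbb EZ_k .$$
In the notation of [1], our $K$, $b$ and $N_kb$ are $\mathbb X$, $\tilde\beta$ and $\xi_k$.

### 1.2 Previous results

The main theorem of [1] is the following.

**Limit formula** (Clara, Langer and Schmidt-Hieber [1, Theorem 2]). *Suppose that $\beta_0$ is independent of $Y$, that $\alpha pL<1$, and that $\alpha<\lambda/(3L^2)$. Put $\Sigma=(\mathrm{id}-S_{\rm lin})^{-1}S_0$. Then, for $k\ge1$,*
$$\|A_k-\Sigma\|\le Ck\gamma^{k-1},\qquad \|\operatorname{Cov}(Z_k)-\Sigma\|\le Ck\gamma^{k-1}, \tag{2}$$
*where $C=\|A_0-\Sigma\|+6\|B_0\|+|m_0|^2$.*

The proof in [1, Appendices B–D] first computes general third- and fourth-order matrix moments of $D$. From these it derives a conditional covariance identity, and then closed formulas for $S_{\rm lin}$ and for a remainder. It bounds both term by term, using a norm inequality for Hadamard products. It then unrolls the recursion, compares it with a Neumann series, and sums $k$ remainders.

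I know of no other proof of (2). The closest work is as follows.

- Li, Schmidt-Hieber and Wu [3, Lemma 1 and Theorem 1] show that $\|\mathbb EG^2\|<1$ whenever $\alpha L<2$. They deduce that coupled trajectories contract and that there is a unique stationary law. This is a short route to qualitative convergence. However, coupling followed by Cauchy–Schwarz gives the rate $\|\mathbb EG^2\|^{k/2}$ for second moments. That is exponentially slower than (2), because $\mathbb EG^2-M^2$ is positive definite.
- Clara and Mash'al [2] adapt the method of [1] to random data weights. Their bound for constant step sizes also has a factor linear in $k$.
- Second-moment equations for linear recursions with random coefficients are standard; see, for example, [4, 5].

### 1.3 What is new

**Theorem 1.** *Suppose that $\alpha\le\lambda/(3L^2)$. Then $\gamma<1$ and $\mathrm{id}-S_{\rm lin}$ is invertible. Put*
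$$\Sigma=(\mathrm{id}-S_{\rm lin})^{-1}S_0,\qquad c=\max\{\|A_0-\Sigma\|,\|B_0\|\}.$$
*For every $k\ge0$,*
$$\|A_k-\Sigma\|\le c\,\gamma^k,\qquad \|\operatorname{Cov}(Z_k)-\Sigma\|\le c\,\gamma^k+|m_0|^2\gamma^{2k}.$$

Since $c+|m_0|^2\le C$, and $\gamma^k\le k\gamma^{k-1}$ for $k\ge1$, Theorem 1 implies (2) with its stated constant.

The recursion (1) and the expansion of its moments are already in [1]. The new step is to treat $(A_k-\Sigma,B_k)$ as a single state and to show that it contracts in the maximum of the two spectral norms. This one estimate replaces the higher-moment calculations, both term-by-term bounds and the summation of remainders.

Section 2 is the whole proof. Section 3 checks that $S_{\rm lin}$ and $S_0$ agree with the closed formula printed in [1], so that this identification is not borrowed either. Section 4 contains complements. No result from the references is used in any proof.

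## 2. Proof of Theorem 1

Entrywise, $\mathbb ED=pI$ and $\mathbb E[DKD]=pK_p$. Hence
$$\mathbb EH=\alpha pK_p,\qquad \mathbb EG=M,\qquad \mathbb EN=0. \tag{3}$$

We have $0\preceq DKD\preceq LD$, and taking expectations gives $0\preceq K_p\preceq LI$. Thus $DKD$ and $K_p$ both lie between $0$ and $LI$, so their difference has norm at most $L$. For every vector $v$, it follows that
$$|Hv|\le\alpha L|Dv|,\qquad |N^\top v|\le \alpha L|Dv|. \tag{4}$$
Also $\alpha L\le\lambda/(3L)\le1/3$. So $M$ is positive definite and $\gamma=1-\alpha p\lambda<1$.

For symmetric $A$ and arbitrary $B$, define
$$\Phi(A,B)=\mathbb E\big[GAG+GBN^\top+NB^\top G\big].$$
This matrix is symmetric and depends linearly on the pair $(A,B)$.

**Lemma 2.** $\ \|\Phi(A,B)\|\le\gamma\max\{\|A\|,\|B\|\}$.

*Proof.* By scaling, assume $\|A\|,\|B\|\le1$. Let $v$ be a unit vector. Since $Gv=v-Hv$ and $\mathbb EN=0$,
$$v^\top\Phi(A,B)v=\mathbb E\big[(Gv)^\top A(Gv)-2(Hv)^\top B(N^\top v)\big]. \tag{5}$$
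Expand $|Gv|^2$, and use (3), (4) and $\mathbb E|Dv|^2=p$:
$$
\begin{aligned}
|v^\top\Phi(A,B)v|
&\le \mathbb E\big[1-2v^\top Hv+|Hv|^2+2|Hv|\,|N^\top v|\big]\\
&\le 1-2\alpha p\lambda+3\alpha^2pL^2\\
&\le 1-\alpha p\lambda=\gamma .
\end{aligned}
$$
The last inequality is exactly the hypothesis $3\alpha L^2\le\lambda$. ∎

In particular, $S_{\rm lin}=\Phi(\cdot,0)$ has norm less than one. So $\mathrm{id}-S_{\rm lin}$ is injective, hence invertible, and
$$\Sigma=\Phi(\Sigma,0)+S_0. \tag{6}$$

The mask $D_k$ is independent of $(Z_{k-1},b)$. Taking moments in (1), first conditionally on $D_k$, gives
$$A_k=\Phi(A_{k-1},B_{k-1})+S_0,\qquad B_k=MB_{k-1},\qquad m_k=Mm_{k-1}. \tag{7}$$
Subtracting (6) yields
$$A_k-\Sigma=\Phi(A_{k-1}-\Sigma,\,B_{k-1}). \tag{8}$$
By Lemma 2 and $\|M\|=\gamma$,
$$\max\{\|A_k-\Sigma\|,\|B_k\|\}\le\gamma\max\{\|A_{k-1}-\Sigma\|,\|B_{k-1}\|\}.$$
This proves the first bound. The second follows from $\operatorname{Cov}(Z_k)=A_k-m_km_k^\top$ and $|m_k|\le\gamma^k|m_0|$. ∎

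## 3. The closed formula for the operator

The affine map $A\mapsto S_{\rm lin}(A)+S_0$ is written out explicitly in [1, Lemma 2]. We recover that formula by expanding in centred Bernoulli variables. This is the standard $p$-biased Fourier expansion [6, Chapter 8].

Put $s=p(1-p)$ and $W=\mathbb E[bb^\top]$, and let $\odot$ denote the entrywise product.

**Proposition 3.** *For symmetric $A$,*
$$
\begin{aligned}
S_{\rm lin}(A)+S_0={}&MAM+\alpha^2s\operatorname{Diag}(K_pAK_p)+\alpha^2s^2\,K\odot\overline{A+W}\odot K\\
&+\alpha^2sp\Big[\big(\bar K\operatorname{Diag}(A+W)\bar K\big)_p+\bar K\operatorname{Diag}(K_pA)+\operatorname{Diag}(K_pA)\bar K\Big].
\end{aligned}\tag{9}
$$

*Proof.* With $e_i$ the standard basis vectors, set
$$\eta_i=D_{ii}-p,\qquad P_i=e_ie_i^\top,\qquad U_i=P_iK_p+p\bar KP_i,\qquad F_{ij}=K_{ij}(e_ie_j^\top+e_je_i^\top).$$
The diagonal part of $K$ cancels in $N$, so $N=-\alpha D\bar K(D-pI)$. Also $G=I-\alpha DK_p+N$. Substituting $D=pI+\sum_i\eta_iP_i$ gives
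$$
\begin{aligned}
N&=-\alpha p\sum_i\eta_i\bar KP_i-\alpha\sum_{i<j}\eta_i\eta_jF_{ij},\\
G&=M-\alpha\sum_i\eta_iU_i-\alpha\sum_{i<j}\eta_i\eta_jF_{ij}.
\end{aligned}\tag{10}
$$
The variables $1$, $\eta_i$ and $\eta_i\eta_j$ $(i<j)$ are orthogonal, with second moments $1$, $s$ and $s^2$. Moreover, $\sum_iP_iQP_i=\operatorname{Diag}(Q)$ for every matrix $Q$. Therefore
$$
\begin{aligned}
S_{\rm lin}(A)&=MAM+\alpha^2s\sum_iU_iAU_i^\top+\alpha^2s^2\sum_{i<j}F_{ij}AF_{ij},\\
S_0&=\alpha^2sp^2\,\bar K\operatorname{Diag}(W)\bar K+\alpha^2s^2\sum_{i<j}F_{ij}WF_{ij}.
\end{aligned}\tag{11}
$$
For symmetric $A$, multiplying out gives
$$
\begin{aligned}
\sum_iU_iAU_i^\top&=\operatorname{Diag}(K_pAK_p)+p\bar K\operatorname{Diag}(K_pA)+p\operatorname{Diag}(K_pA)\bar K+p^2\bar K\operatorname{Diag}(A)\bar K,\\
\sum_{i<j}F_{ij}AF_{ij}&=K\odot\bar A\odot K+\operatorname{Diag}\big(\bar K\operatorname{Diag}(A)\bar K\big).
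\end{aligned}
$$
The second identity also applies to $W$. Now add the two lines of (11). With $J=\bar K\operatorname{Diag}(A+W)\bar K$, the identity $sp^2J+s^2\operatorname{Diag}(J)=spJ_p$ gives (9). ∎

*Remark.* Only symmetric matrices occur in the limit formula. If one instead defines $S_{\rm lin}$ on all square matrices by (9), then $\mathrm{id}-S_{\rm lin}$ is still invertible under the hypothesis of Theorem 1, and $\Sigma$ is unchanged. Indeed, the antisymmetric part $Q$ of a fixed point of $S_{\rm lin}$ satisfies
$$Q=MQM+\alpha^2s^2K\odot Q\odot K.$$
Since $\gamma^2+\alpha^2s^2L^2\le\gamma+(1-\gamma)/3<1$, taking Frobenius norms gives $Q=0$. The fixed point is then symmetric, so it vanishes by Lemma 2.

## 4. Complements

### 4.1 The excess variance

**Corollary 4.** *Under the hypothesis of Theorem 1, with $\mu=\min_i\sum_{j\ne i}K_{ij}^2$,*
$$\lim_{k\to\infty}\operatorname{Cov}(\beta_k)-\operatorname{Cov}(b)=\Sigma\succeq\frac{\alpha p(1-p)^2\lambda_{\min}(K)}{2L^3}\,\mu I .$$

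If every row of $K$ has a nonzero off-diagonal entry, then $\mu$ is at least the smallest nonzero $K_{ij}^2$ with $i\ne j$. So the corollary contains the lower bound of [1, Theorem 3].

*Proof.* By (7), $\operatorname{Cov}(Z_k,b)=B_k-m_k(\mathbb Eb)^\top\to0$. Since $\beta_k=Z_k+b$, the limit follows from Theorem 1.

Put $w=\lambda_{\min}(K)/L^2$. Then $W\succeq\operatorname{Cov}(b)=K_p^{-1}KK_p^{-1}\succeq wI$. By (11),
$$S_0\succeq\alpha^2s^2w\sum_{i<j}F_{ij}^2=\alpha^2s^2w\operatorname{Diag}(\bar K^2)\succeq\alpha^2s^2w\mu I.$$
Let $\sigma=\lambda_{\min}(\Sigma)$, which is nonnegative because $\Sigma=\lim A_k$. Since $G^2\succeq I-2H$, equation (6) gives
$$\Sigma\succeq\sigma\,\mathbb EG^2+S_0\succeq\big[\sigma(1-2\alpha pL)+\alpha^2s^2w\mu\big]I.$$
Hence $2\alpha pL\sigma\ge\alpha^2s^2w\mu$, which is the claim. ∎

### 4.2 The order $\gamma^k$ is optimal

Take $d=2$, $\beta_0=0$ and
$$K=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad 0<\rho<1,$$
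with any $p$ and $\alpha$ allowed in Theorem 1. From (10) and $P_i\bar KP_i=0$,
$$\mathbb E[N^\top G]=\alpha^2(sp^2+s^2)\operatorname{Diag}(\bar K^2)=\alpha^2sp\rho^2I.$$
Thus $\operatorname{tr}\Phi(0,B)=2\alpha^2sp\rho^2\operatorname{tr}B$.

Here $B_k=-M^kW$, so $|\operatorname{tr}B_k|\ge w\gamma^k$, with $w>0$ as in §4.1. By (8) and Lemma 2,
$$\|A_{k+1}-\Sigma\|+\gamma\|A_k-\Sigma\|\ge\|\Phi(0,B_k)\|\ge\tfrac12|\operatorname{tr}\Phi(0,B_k)|\ge\alpha^2sp\rho^2w\,\gamma^k .$$
So $\|A_k-\Sigma\|$ is not $o(\gamma^k)$. Neither is $\|\operatorname{Cov}(Z_k)-\Sigma\|$, which differs from it by $O(\gamma^{2k})$.

### 4.3 Larger step sizes

The argument extends to the range $\alpha L<2$ identified in [3]. In this range $\gamma=\|M\|<1$ still holds.

Since $0\preceq H\preceq\alpha LI$, we have the standard inequality $|Hv|^2\le\alpha L\,v^\top Hv$. Using it with (4) to bound (5) gives
$$\|\Phi(A,B)\|\le r\|A\|+2\alpha^2pL^2\|B\|,\qquad r=1-(2-\alpha L)\alpha p\lambda<1.$$
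So $\Sigma$ is well defined, and (7) and (8) give
$$\|A_k-\Sigma\|\le r^k\|A_0-\Sigma\|+2\alpha^2pL^2\|B_0\|\sum_{j=0}^{k-1}r^{k-1-j}\gamma^j .$$
Convergence is therefore geometric whenever $\alpha L<2$.

If $\alpha L\le1$, then $r\le\gamma$ and $2\alpha^2pL^2\le2$. Hence the original bounds (2) hold, with the same $C$, for every $\alpha\le1/L$. This enlarges the step-size range of [1] by the factor $3L/\lambda$.

### 4.4 Other masks

Apart from evaluating $\mathbb E[DKD]$, Section 2 never uses independence between the coordinates of $D$. Theorem 1 therefore holds, with the same proof, for i.i.d. random orthogonal projections with $\mathbb ED=pI$. One defines $K_p=p^{-1}\mathbb E[DKD]$ and assumes that this matrix is invertible.

For example, one may keep a uniformly random set of exactly $m$ coordinates, where $1\le m<d$. Then $p=m/d$ and $K_p=\operatorname{Diag}(K)+\frac{m-1}{d-1}\bar K$.
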